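\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\U}[1]{\langle #1\rangle}

\title{Deterministic $3$-Server on a Circle: A Short Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Zhang (2022) proved that the work function algorithm is $3$-competitive for three servers on a circle, through a long case analysis. Their theorem now also follows from the algebraic proof of the $k$-server conjecture by Coester, Koutsoupias, and Zbysi\'nski (2026). We give a short proof that needs neither the long case analysis nor the algebra. We read the potential of Huang and Zhang as the cost of a centrally symmetric hexagon, and normalize the work function so that all distance terms disappear. Two brief exchange arguments then suffice: one makes the last request a vertex of the hexagon, and the other handles hexagons with such a vertex.
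\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse, McGeoch, and Sleator~\cite{MMS}, requests appear one by one in a metric space. An online algorithm must bring one of its $k$ servers to each request before seeing the next, and it pays the distance traveled. No deterministic algorithm has competitive ratio below $k$ on a space with more than $k$ points, and the $k$-server conjecture asserts that ratio $k$ is always attainable.

Koutsoupias and Papadimitriou~\cite{KP} showed that the \emph{work function algorithm} (WFA) has ratio at most $2k-1$. For three decades the ratio $k$ was known only in special cases. Coester and Koutsoupias~\cite{CK} covered the cases known for the WFA by a single potential, and found that it fails for three servers on a circle. Huang and Zhang~\cite{HZ} then settled that case with a new potential. Their key lemma takes a case analysis with about thirty branches.

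Recently, Coester, Koutsoupias, and Zbysi\'nski~\cite{CKZ} proved the full conjecture. They construct a valued field with many independent variables, and maintain a matrix over it whose minors encode the work function. Their potential is the least valuation of a maximal minor of a weighted symmetric square of that matrix. For three servers, these minors are $6\times6$ determinants of formal expressions.

\subsection{Our Contributions}

We give a short proof that the WFA is $3$-competitive for three servers on a circle. It compares sums of at most four work function values, and involves no algebraic representation. Unlike the proof in~\cite{CKZ}, it is specific to this case.

The potential is that of Huang and Zhang. So is the plan, which they share with~\cite{CK}, of showing that it is minimized at the last request by resolving, quasi-convexity, and Lipschitzness. Our contribution is a new proof of this statement, which is where the difficulty lies. It rests on two ideas.

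First, we carry out the entire argument on the function $w(X)-d(X,r^3)$ from the duality lemma of~\cite{KP}, shifted to have minimum zero. Here $w$ is the work function and $r$ is the last request. The potential changes only by a constant, no distances are left to track, and any unwanted term can be dropped.

Second, we do not enumerate the joint ways in which the configurations in the potential resolve. A single configuration that resolves nontrivially lets us insert $r$ as a vertex of the hexagon underlying the potential (Lemma~\ref{lem:insert}). After that, either we finish at once, or the way the other configurations resolve is forced (Lemma~\ref{lem:finish}). The two lemmas have three and two short cases respectively. See Section~\ref{sec:circle}.

\subsection{Further Related Works}

Earlier tight analyses of the WFA include those of Chrobak and Larmore~\cite{CL} for two servers, Bein, Chrobak, and Larmore~\cite{BCL} for three servers in the Manhattan plane, and Bartal and Koutsoupias~\cite{BK} for lines and weighted stars. Koutsoupias~\cite{K09} surveys the area. Huang and Zhang~\cite{HZ} also showed by computer that no potential in their canonical family, which contains the one used here, supports this style of argument for three servers on all metrics. Brilliantov, Bamas, and Abb\'e~\cite{BBA} studied the automated search for potentials.

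\section{Preliminaries}

Let $(\Omega,d)$ be a metric space. A \emph{configuration} is a multi-set of three points, written $xyz$, or $x^3$ if the points coincide. The distance $d(X,Y)$ between configurations is the cost of a cheapest perfect matching. We write $X-x+y$ for $X$ with one copy of $x$ replaced by $y$.

Given an initial configuration $X_0$ and requests $r_1,\dots,r_T$, an algorithm picks configurations $X_t\ni r_t$ and pays $\sum_t d(X_{t-1},X_t)$. Let $\OPT$ be the least possible payment.

\subsection{Work Functions and the Algorithm}

The \emph{work function} $w_t(X)$ is the least cost of serving the first $t$ requests and ending in $X$:
\begin{equation}\label{eq:work}
w_0(X)=d(X_0,X),\qquad w_t(X)=\min_{Y\ni r_t}\big(w_{t-1}(Y)+d(Y,X)\big).
\end{equation}
Thus $\OPT=\min_X w_T(X)$. The WFA takes $X_t$ to be any minimizer $Y$ in Eqn.~\eqref{eq:work} for $X=X_{t-1}$. Let $\ALG$ be its cost.

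The following facts are classical. To keep the paper self-contained, Appendix~\ref{app} proves them.

\begin{lemma}[cf.~\cite{CL,KP}]\label{lem:basic}
For all configurations $X,Y$ and points $u,x,y,p,q$:
\begin{enumerate}
\item (Lipschitzness) $w_t(X)\le w_t(Y)+d(X,Y)$.
\item (Resolving) For $t\ge1$, we have $w_t(X)=w_{t-1}(X)$ if $r_t\in X$, and in general
\[
w_t(X)=\min_{x\in X}\big(w_t(X-x+r_t)+d(r_t,x)\big).
\]
\item (Quasi-convexity)
$w_t(uxy)+w_t(upq)\ge\min\big\{w_t(uxp)+w_t(uyq),\ w_t(uxq)+w_t(uyp)\big\}$.
\item (Extended cost)
$\ALG+\OPT\le\sum_{t=1}^T\max_X\big(w_t(X)-w_{t-1}(X)\big)$.
\end{enumerate}
\end{lemma}

\section{Three Servers on a Circle}\label{sec:circle}

From now on, $\Omega$ is a circle of circumference $2\Delta$ with the shortest-path metric.

\paragraph{Antipodes and arcs.}
The point opposite to $x$ is denoted by $\bar x$. It satisfies $d(x,y)+d(y,\bar x)=\Delta$ for every $y$. We write $y\in\arc(x,z)$ if $d(x,y)+d(y,z)=d(x,z)$.

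\paragraph{Hexagons.}
A \emph{hexagon} is a triple $(a,b,c)$ with $b\in\arc(a,c)$. Its \emph{tour} goes once around the circle and meets the vertices $a,b,c,\bar a,\bar b,\bar c$ in this order. Vertices may coincide; if both directions are possible, fix one. Any stretch of the tour with at most three steps has length at most $\Delta$, and so is a shortest path.

The \emph{marked sides} of the hexagon are the pairs $ab$, $c\bar a$, and $\bar b\bar c$; see Figure~\ref{fig}. We may restart the tour at any vertex, heading along the marked side of that vertex. This renames the vertices and keeps the marked sides. For instance, $(b,a,\bar c)$ is the same hexagon toured in reverse.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (1.1);
\foreach \deg/\lab in {150/a,90/b,30/c,-30/{\bar a},-90/{\bar b},-150/{\bar c}}
  {\fill (\deg:1.1) circle (1.5pt); \node at (\deg:1.4) {$\lab$};}
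\draw[red,thick,dashed] (150:1.1)--(90:1.1) (30:1.1)--(-30:1.1) (-90:1.1)--(-150:1.1);
\begin{scope}[xshift=5cm]
\draw (0,0) circle (1.1);
\foreach \deg/\lab in {150/a,90/r,30/c,-30/{\bar a},-90/{\bar r},-150/{\bar c}}
  {\fill (\deg:1.1) circle (1.5pt); \node at (\deg:1.4) {$\lab$};}
\draw[red,thick,dashed] (150:1.1)--(90:1.1) (30:1.1)--(-30:1.1) (-90:1.1)--(-150:1.1);
\end{scope}
\end{tikzpicture}
\caption{The hexagons of Lemma~\ref{lem:insert} (left) and Lemma~\ref{lem:finish} (right). Marked sides are dashed.}
\label{fig}
\end{figure}

We need one more classical fact, the duality lemma in its antipodal form. It too is proved in Appendix~\ref{app}.

\begin{lemma}[cf.~\cite{KP,K99}]\label{lem:dual}
For $t\ge1$, the difference $w_t(X)-w_{t-1}(X)$ is maximized at $X=\bar r_t^3$.
\end{lemma}

\begin{theorem}\label{thm}
For three servers on a circle, the WFA satisfies $\ALG\le3\,\OPT+12\Delta$.
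\end{theorem}

\begin{proof}
Define
\begin{equation}\label{eq:potential}
\Phi_t(u)=w_t(\bar u^3)+\min_{\text{hexagons }(a,b,c)}\big(w_t(uab)+w_t(uc\bar a)+w_t(u\bar b\bar c)\big),
\end{equation}
and let $\Phi_t=\min_u\Phi_t(u)$. The minima exist by compactness. This is the potential $\Phi^\star$ of~\cite{HZ}, with their $(x,y,z)$ equal to $(a,\bar b,c)$. The rest of the section proves the following lemma.

\begin{lemma}\label{lem:key}
For every $t\ge1$ and every point $u$, we have $\Phi_t(u)\ge\Phi_t(r_t)$.
\end{lemma}

The functions $w_t$ and $w_{t-1}$ agree on configurations containing $r_t$. Hence Lemmas~\ref{lem:key} and~\ref{lem:dual} give
\[
\Phi_t-\Phi_{t-1}\ \ge\ \Phi_t(r_t)-\Phi_{t-1}(r_t)\ =\ w_t(\bar r_t^3)-w_{t-1}(\bar r_t^3)\ =\ \max_X\big(w_t(X)-w_{t-1}(X)\big).
\]
Summing over $t$, the extended cost bound yields $\ALG+\OPT\le\Phi_T-\Phi_0$. Finally, $\Phi_0\ge0$, and $\Phi_T\le4(\OPT+3\Delta)$ by Lipschitzness.
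\end{proof}

\subsection{Removing the Distances}

Fix $t\ge1$ and $u$, and write $w=w_t$ and $r=r_t$. Let
\[
f(X)=w(X)+d(X,\bar r^3)-w(\bar r^3),\qquad [xy]=f(rxy),\qquad \U{xy}=f(uxy).
\]
Then $f(\bar r^3)=0$, and $f\ge0$ by Lipschitzness. Since $d(r,x)+d(x,\bar r)=d(r,\bar r)$, the resolving formula becomes $f(X)=\min_{x\in X}f(X-x+r)$. Thus $f(\bar u^3)=[\bar u\bar u]$, and
\begin{equation}
\U{xy}=\min\big\{[xy],[xu],[yu]\big\},\qquad\text{where } [xu]=\U{xr}\text{ and }[yu]=\U{yr}.\tag{Resolve}
\end{equation}

Write $x\preceq y$ if $x\in\arc(r,y)$. In particular, $x\preceq x$ and $x\preceq\bar r$ for every $x$. The next three rules hold for $[\,\cdot\,]$, and equally for $\U{\,\cdot\,}$:
\begin{align}
[xp]&\ge[yp] &&\text{if }x\preceq y,\tag{Push}\\
[xy]+[pq]&\ge\min\big\{[xp]+[yq],\ [xq]+[yp]\big\},\tag{Exchange}\\
[xy]+[pq]&\ge[yp]+[yq]\ge[yp]+[\bar rq]\ge[yp] &&\text{if }x\preceq y.\tag{Split}
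\end{align}
Push is Lipschitzness, because $x\preceq y$ means $d(x,\bar r)=d(x,y)+d(y,\bar r)$. Exchange is quasi-convexity, because the added distances are the same on both sides. For Split, push $[xy]$ to $[yy]$ and apply Exchange, whose two outcomes then coincide; the other two inequalities are Push and $f\ge0$.

For a hexagon $(a,b,c)$, put
\[
H_u(a,b,c)=\U{ab}+\U{c\bar a}+\U{\bar b\bar c},\qquad H_r(a,b,c)=[ab]+[c\bar a]+[\bar b\bar c],
\]
and let $h$ be the minimum of $H_r$ over all hexagons. The twelve points in the four configurations of Eqn.~\eqref{eq:potential} form six antipodal pairs. So replacing $w$ by $f$ there adds the constant $6\Delta-4w(\bar r^3)$, whatever $u,a,b,c$ are. Lemma~\ref{lem:key} is therefore equivalent to
\begin{equation}\label{eq:goal}
[\bar u\bar u]+H_u(a,b,c)\ge h\qquad\text{for every hexagon }(a,b,c).
\end{equation}

\subsection{Making the Request a Vertex}

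\begin{lemma}\label{lem:insert}
If a hexagon has $H_u(a,b,c)\ne H_r(a,b,c)$, then $H_u(a,b,c)\ge H_u(p,r,q)$ for some hexagon $(p,r,q)$.
\end{lemma}

\begin{proof}
Some marked side $xy$ has $\U{xy}\ne[xy]$. By Resolve, we can rename the vertices so that $\U{ab}=\U{ar}\le\U{br}$. If $r$ is on the stretch $\bar b,\bar c,a$ of the tour, then $a\preceq b$, so $\U{ar}=\U{br}$ by Push. In that event we pass to the reverse tour $(b,a,\bar c)$, which puts $r$ on the new stretch $b,c,\bar a$. Hence we may assume that $r$ is on the stretch $a,b,c,\bar a,\bar b$, and that
\[
H:=H_u(a,b,c)=\U{ar}+\U{c\bar a}+\U{\bar b\bar c}.
\]

\emph{Case 1: $r$ is between $a$ and $c$.} Pushing $\bar b$ to $\bar r$ gives $H\ge H_u(a,r,c)$.

\smallskip
In the other two cases, $r,\bar b,\bar c$ lie in this order on a half-circle from $c$ to $\bar c$, so $\bar b\preceq\bar c$.

\smallskip
\emph{Case 2: $r$ is between $\bar a$ and $\bar b$.} Then $r\in\arc(\bar c,\bar a)$. Applying Split to $\U{\bar b\bar c}+\U{ra}$ gives
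\[
H\ge\U{\bar cr}+\U{\bar ac}+\U{\bar ra}=H_u(\bar c,r,\bar a).
\]

\emph{Case 3: $r$ is between $c$ and $\bar a$.} Applying Exchange to $\U{ar}+\U{c\bar a}$ gives one of
\begin{align}
H&\ge\U{\bar ar}+\U{ca}+\U{\bar b\bar c}\ge\U{\bar ar}+\U{ca}+\U{\bar r\bar c}=H_u(\bar a,r,c),\tag{Push}\\
H&\ge\U{cr}+\U{\bar aa}+\U{\bar b\bar c}\ge\U{cr}+\U{\bar a\bar c}+\U{\bar ra}=H_u(c,r,\bar a).\tag{Split}
\end{align}
In each case the position of $r$ makes the final triple a hexagon.
\end{proof}

\subsection{Hexagons through the Request}

\begin{lemma}\label{lem:finish}
Every hexagon $(a,r,c)$ satisfies $[\bar u\bar u]+H_u(a,r,c)\ge h$.
\end{lemma}

\begin{proof}
The left-hand side is
\[
S=[\bar u\bar u]+[au]+\U{c\bar a}+\U{\bar r\bar c}.
\]
For any point $x$, the triple $(x,u,u)$ is a hexagon, and so
\begin{equation}\label{eq:degenerate}
[\bar u\bar u]+[xu]+[\bar xu]\ge h.
\end{equation}
Taking $x=a$, we are done unless
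\begin{equation}\label{eq:small}
\U{c\bar a}+\U{\bar r\bar c}<[\bar au].
\end{equation}

This inequality determines how both of its terms resolve. Since $c\preceq\bar a$, it gives $\U{c\bar a}<[\bar au]\le[cu]$, so $\U{c\bar a}=[c\bar a]$. Next, Split gives $[c\bar a]+[u\bar r]\ge[\bar au]$. Comparing with Eqn.~\eqref{eq:small}, we get $\U{\bar r\bar c}<[\bar ru]\le[\bar cu]$, so $\U{\bar r\bar c}=[\bar r\bar c]$. Therefore
\[
S=[\bar u\bar u]+[au]+[c\bar a]+[\bar r\bar c].
\]
We have also shown that $[c\bar a]<[u\bar a]$ and $[\bar c\bar r]<[u\bar r]$. By Push, neither $c\preceq u$ nor $\bar c\preceq u$. So $u$ is not on the stretch $c,\bar a,\bar r,\bar c$, and two cases remain.

\smallskip
\emph{Case 1: $u$ is between $a$ and $c$.} Split gives $[\bar u\bar u]+[\bar c\bar r]\ge[\bar u\bar c]$, so $S\ge H_r(a,u,c)\ge h$.

\smallskip
\emph{Case 2: $u$ is between $\bar c$ and $a$.} Then $a\preceq u$. Applying Exchange to $[c\bar a]+[\bar r\bar c]$ gives one of
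\begin{align*}
S&\ge[\bar u\bar u]+[au]+[\bar c\bar a]+[c\bar r]\ \ge\ [au]+[\bar c\bar a]+[\bar uc]=H_r(a,u,\bar c),\\
S&\ge[\bar u\bar u]+[au]+[c\bar c]+[\bar a\bar r]\ \ge\ [\bar u\bar u]+[cu]+[\bar cu].
\end{align*}
The first line applies Split to $[\bar u\bar u]+[c\bar r]$. The second applies it to $[au]+[c\bar c]$ and drops $[\bar a\bar r]$. Both bounds are at least $h$, the second by Eqn.~\eqref{eq:degenerate}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $H_u(a,b,c)=H_r(a,b,c)$, then Eqn.~\eqref{eq:goal} holds because $[\bar u\bar u]\ge0$. Otherwise it follows from Lemmas~\ref{lem:insert} and~\ref{lem:finish}.
\end{proof}

\appendix

\section{Proofs of the Classical Lemmas}\label{app}

For $t\ge1$, write $r=r_t$, $F(X)=w_{t-1}(X)-d(X,r^3)$, and $F'(X)=w_t(X)-d(X,r^3)$.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
\emph{Lipschitzness} follows from Eqn.~\eqref{eq:work} and the triangle inequality.

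\emph{Resolving.} By Lipschitzness of $w_{t-1}$, the choice $Y=X$ is optimal in Eqn.~\eqref{eq:work} if $r\in X$. In general, if a cheapest matching from $Y$ to $X$ sends $r$ to $x$, then $X-x+r$ is at least as good a choice as $Y$, for the same reason. This proves both claims, which together give
\begin{equation}\label{eq:F}
F'(X)=\min_{x\in X}F(X-x+r).
\end{equation}

\emph{Quasi-convexity.} For $t=0$, take cheapest matchings from $X_0$ to $uxy$ and to $upq$. One of the three servers is sent to the displayed copy of $u$ in neither matching. Swapping its two destinations proves the inequality.

For $t\ge1$, the inequality holds for $F$ by induction, and it suffices to prove it for $F'$. By Eqn.~\eqref{eq:F} and symmetry, we may assume that $F'(uxy)+F'(upq)$ equals either $F(rxu)+F(rpu)$, or $F(rxv)+F(rpq)$ with $v\in\{y,u\}$. The first sum is at least $F'(uxq)+F'(uyp)$. The second is at least
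\[
\min\big\{F(rxp)+F(rvq),\ F(rxq)+F(rvp)\big\}\ge\min\big\{F'(uxp)+F'(uyq),\ F'(uxq)+F'(uyp)\big\}.
\]

\emph{Extended cost.} The choice of $X_t$ gives $d(X_{t-1},X_t)=w_t(X_{t-1})-w_t(X_t)$. Summing, and using $w_0(X_0)=0$, we get $\ALG+w_T(X_T)=\sum_t\big(w_t(X_{t-1})-w_{t-1}(X_{t-1})\big)$. Finally, $w_T(X_T)\ge\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
By Lipschitzness, replacing a point by $\bar r$ never increases $F$. So any $X\ne\bar r^3$ can be written as $xyz$ with $x\ne\bar r$ and $F(\bar ryz)\le\min\{F(x\bar rz),F(xy\bar r)\}$. We claim that
\[
F'(\bar ryz)+F(xyz)\ge F'(xyz)+F(\bar ryz).
\]
If $F'(\bar ryz)=F(ryz)$, this holds term by term. Otherwise, by Eqn.~\eqref{eq:F} and the symmetry of $y$ and $z$, we may assume $F'(\bar ryz)=F(\bar rrz)$. Then quasi-convexity gives
\[
F(\bar rrz)+F(xyz)\ge\min\big\{F(xrz)+F(\bar ryz),\ F(ryz)+F(x\bar rz)\big\}\ge F'(xyz)+F(\bar ryz).
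\]
So replacing $x$ by $\bar r$ does not decrease $F'-F=w_t-w_{t-1}$. At most three such replacements lead to $\bar r^3$.
\end{proof}

\end{document}
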